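\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathrm M}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Weak-type Carleson theorem via one tree estimate]
{The weak-type Carleson theorem via a single tree estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

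\begin{abstract}
We give a short proof of the theorem of Di Plinio and Fragkos that the
weak-$L^p$ norms and the sparse $(p,1)$-norms of the Carleson operator are
$O((p-1)^{-1})$ as $p\to1^+$. The proof covers maximally modulated
H\"ormander--Mihlin multipliers on the line and on the torus. It assumes only
Plancherel's theorem, the Hardy--Littlewood maximal theorem and the
Calder\'on--Zygmund decomposition. In particular, it reproves the
Carleson--Hunt theorem.

The operator is decomposed according to mass alone. The main observation is
that, when trees are listed by increasing frequency, all the predecessors of a
given tree act on it like one tree. The estimate for a single tree therefore
also gives the orthogonality between different trees.
\end{abstract}

\maketitle

\section{Introduction and main results}

Carleson \cite{C} and Hunt \cite{H} proved that the Fourier series of a function
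in $L^p(\T)$, where $p>1$ and $\T=\R/2\pi\Z$, converges almost everywhere. They
did so by estimating the maximal partial sum operator
\begin{equation}\label{e:partial}
S_*f(x)\coloneqq\sup_{N\ge0}\Big|\sum_{|\eta|\le N}\widehat f(\eta)\e^{ix\eta}\Big|,
\qquad x\in\T.
\end{equation}
Other proofs were found by Fefferman \cite{F}, by Lacey and Thiele \cite{LT} and
by Lie \cite{Lie}. Hunt's argument shows that the restricted weak-$L^p$ norm of
$S_*$ is $O((p-1)^{-1})$ as $p\to1^+$. This rate underlies Antonov's convergence
theorem in $L\log L\log\log\log L$ \cite{A}.

Di Plinio and Fragkos \cite{DF} obtained the same rate for the unrestricted
weak-$L^p$ norm, and for the stronger sparse norm. The Walsh analogue of the
weak-type bound had appeared in \cite{DP}. Recently Fragkos and Krause \cite{FK}
gave a much shorter proof of the weak-type bound for the Hilbert kernel on the
line. This article gives a simpler proof, which yields both the weak-type and the
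sparse bound in the generality of \cite{DF}.

\subsection{Main results and their context}
Throughout, $m\in\mathcal C^3(\R\setminus\{0\})$ satisfies
\begin{equation}\label{e:HM}
|\eta|^\alpha|m^{(\alpha)}(\eta)|\le1,\qquad \eta\ne0,\quad \alpha=0,1,2,3.
\end{equation}
Let $T^\xi$ be the Fourier multiplier on $\R$ with symbol $m(\cdot-\xi)$, and set
\begin{equation}\label{e:C}
\C f(x)\coloneqq\sup_{\xi\in\R}|T^\xi f(x)|,\qquad
\C_\T f(x)\coloneqq\sup_{\xi\in\Z}
\Big|\sum_{\eta\in\Z}m(\eta-\xi)\widehat f(\eta)\e^{ix\eta}\Big|.
\end{equation}
In $\C_\T$ the value $m(0)$ may be any number of modulus at most $1$. The
transference assumption of \cite{DF} will not be needed. For
$m=\one_{(0,\infty)}$ we have $S_*f\le2\,\C_\T f$.

\begin{theorem}[\cite{DF}]\label{t:weak}
There is an absolute constant $C$ such that
\[
\|\C f\|_{L^{p,\infty}(\R)}\le\frac{C}{p-1}\|f\|_{L^p(\R)},\qquad 1<p\le2.
\]
The operators $\C_\T$ and $S_*$ satisfy the same estimate on $\T$.
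\end{theorem}

For the sparse bound, write
$\langle f\rangle_{p,I}\coloneqq|I|^{-1/p}\|f\one_I\|_p$ and
\[
\M_{(p,1)}(f,g)(x)\coloneqq\sup_{I\ni x}\,\langle f\rangle_{p,I}\langle g\rangle_{1,I},
\]
where $I$ ranges over the intervals of $\R$, or over the arcs of $\T$.

\begin{theorem}[\cite{DF}]\label{t:sparse}
There is an absolute constant $C$ such that, for all bounded and compactly
supported $f,g$,
\[
\int_\R \C f\,|g|\le\frac{C}{p-1}\big\|\M_{(p,1)}(f,g)\big\|_1,\qquad 1<p\le2.
\]
The operator $\C_\T$ satisfies the same estimate on $\T$.
\end{theorem}

The weighted and endpoint estimates for the Carleson operator in \cite{DF} are
all deduced there from Theorem \ref{t:sparse}. The choice $p=3/2$, together with
H\"older's inequality and the maximal theorem, also gives
$\|\C f\|_q\lesssim q\|f\|_q$ for $2\le q<\infty$. We do not treat the separate
results of \cite{DF} on the bilinear Hilbert transform.

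\begin{remark}[Comparison with earlier proofs]
The proof in \cite{DF} passes to a wave packet model and works in outer Lebesgue
spaces. It starts from the $L^2$ wave packet embedding theorem, and extends it
towards $L^1$ by a smooth multi-frequency decomposition.

The proof in \cite{FK} sorts the scales by the size of the local Fourier
coefficients of $f$, and counts the relevant frequencies by a Bessel-type
inequality. Each block of scales is then bounded outside an exponentially small
set. That step uses an iterated two-threshold stopping time on two shifted
grids, the BMO bound for maximal truncations, the John--Nirenberg inequality and
the Fefferman--Stein weighted inequality. General multipliers, the torus and
sparse bounds are not considered there.

Our proof of Theorem \ref{t:weak} on the line uses none of these tools. It has
two lemmas and one dyadic grid. The decomposition of the operator depends on
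neither $f$ nor $p$, and the only exceptional set is a level set of the maximal
function of $|f|^p$.

The recent preprint \cite{O} asserts almost everywhere convergence of Fourier
series in $L\log L$. Its argument is much longer, and we make no use of it.
\end{remark}

\subsection{Methods and organization}
In Section \ref{s:dec} we linearize $\C$ on a set $E$ and split it into layers
$\C_n$ of mass about $\delta=2^{-n}$. Apart from five scales at each point, a
layer is a sum of trees whose tops have total length at most $\delta^{-1}|E|$.
Section \ref{s:tree} estimates one tree. Section \ref{s:layer} deduces two bounds
for a layer: one in terms of the maximal function, uniform in $n$, and one in
terms of $\|f\|_2$, with the gain $\delta^{1/2}$. In Section \ref{s:weak} we cut
$f$ at height $2^{n/p}$. Both bounds then become $2^{-n/p'}$, and the factor
$(p-1)^{-1}$ is the sum of this geometric series. Section \ref{s:sparse} passes
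to the sparse bound and to the torus.

The step we believe to be new is the orthogonality argument of
\S\ref{ss:orth}. If $m$ is supported on the positive half-line, a tree has its
spectrum to the right of its top frequency $\xi$. Among the trees of lower
frequency, only those scales whose spectrum reaches past $\xi$ can interact with
it. Taken together, these scales form a tree with top frequency $\xi$, to which
the tree estimate applies a second time. This replaces both the separation of
trees in \cite{F} and the energy lemma of \cite{LT}.

The other ideas have known sources. Mass, trees and the counting of tops are
Fefferman's \cite{F}. Lemmas \ref{l:emb} and \ref{l:tree} are versions of the tree
estimates in \cite{F,LT}, and \S\ref{ss:single} is an easy case of Fefferman's
$TT^*$ estimate for incomparable tiles. Lacey and Thiele \cite{LT} order trees by
frequency in proving their energy lemma. Lie \cite{Lie} balances an $L^1$ bound
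for each mass layer against $L^2$ decay. Cutting $f$ at a variable height is
Marcinkiewicz's device; it also appears in \cite[Lemma 4]{FK}, and \cite{FK}
likewise works with blocks of consecutive scales at each point. The stopping time
in Section \ref{s:sparse} is that of Lerner \cite{Le} and Lerner--Ombrosi
\cite{LO}. Everything we need from these sources is proved below.

\subsection*{Recurring notation}
We set $\widehat f(\eta)=\int f(x)\e^{-ix\eta}\dd x$ on $\R$, and $p'=p/(p-1)$.
Dyadic intervals are the intervals $2^k(j+[0,1))$ with $j,k\in\Z$. An interval
$I$ has center $c_I$, and $3I$ is its concentric triple. The uncentered maximal
operator is $\M$, and $\M_pf=(\M|f|^p)^{1/p}$. We use the weights
\[
w_k(t)\coloneqq2^{-k}(1+2^{-k}|t|)^{-2},\qquad
\chi_I(t)\coloneqq(1+|t-c_I|/|I|)^{-2}.
\]
For a kernel $K$ we write $K^\xi(t)\coloneqq\e^{i\xi t}K(t)$. All implied
constants are absolute.

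We work with $f\in L^2$; Theorem \ref{t:weak} extends to $L^p$ by density. By
\eqref{e:HM}, the map $\xi\mapsto m(\cdot-\xi)-m$ is continuous from $\R$ to
$L^2$. Hence $T^\xi f(x)-T^0f(x)$ is continuous in $(x,\xi)$, and the supremum
defining $\C f$ may be taken over rational $\xi$.

\section{Space-frequency decomposition of the maximal multiplier}\label{s:dec}

This section defines the layers and states the two estimates they satisfy.

\subsection{Single scale kernels}
Fix a smooth $\varphi$ with $\one_{[-2,2]}\le\varphi\le\one_{[-4,4]}$. For
$k\in\Z$, define $\phi_k$ and $K_k$ by
\[
\widehat{\phi_k}=\varphi(2^k\cdot),\qquad
\widehat{K_k}=m\cdot\big(\widehat{\phi_k}-\widehat{\phi_{k+1}}\big).
\]
Then $|\phi_k|\lesssim w_k$, and $\widehat{K_k}$ is supported where
$1\le2^k|\eta|\le4$. Three integrations by parts and \eqref{e:HM} give
\begin{equation}\label{e:kernel}
|K_k(t)|+2^k|K_k'(t)|\lesssim2^{-k}(1+2^{-k}|t|)^{-3}.
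\end{equation}
For $f\in L^2$ and integers $a\le b$, telescoping gives
\begin{equation}\label{e:tele}
\sum_{k=a}^bK_k^\xi*f=(\phi_a^\xi-\phi_{b+1}^\xi)*T^\xi f.
\end{equation}
This converges to $T^\xi f$ in $L^2$ as $a\to-\infty$ and $b\to\infty$.

From here to the end of Section \ref{s:layer}, we assume that $m$ vanishes on
$(-\infty,0)$, so that
\begin{equation}\label{e:spec}
\supp\widehat{K_k^\xi}\subset\big[\xi+2^{-k},\ \xi+4\cdot2^{-k}\big].
\end{equation}

\subsection{Tiles, mass and layers}
Fix a bounded measurable set $E$, a measurable function $N\colon E\to\R$ with
finitely many values, and an integer $L\ge1$. No constant will depend on them.

A \emph{tile} is a product $P=I\times\omega$ of dyadic intervals with
$|I||\omega|=1$. Put
\[
E(P)\coloneqq\{x\in E\cap I:N(x)\in\omega\}.
\]
The \emph{mass} of $x\in E$ at scale $k\in\Z$ is
\[
\mu(x,k)\coloneqq\sup\Big\{\frac{|E(I\times\omega)|}{|I|}:\
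x\in I,\ \ |I|\ge2^k,\ \ \dist(N(x),\omega)\le8\cdot2^{-k}\Big\},
\]
the supremum being over tiles. It is at most $1$ and is nonincreasing in $k$. It
is positive for all $k$ unless $x$ belongs to one of the countably many sets
$E(P)$ that have measure zero.

For $n\ge1$, the set
\[
S_n(x)\coloneqq\{k\in\Z:|k|\le L,\ \ 2^{-n}<\mu(x,k)\le2^{1-n}\}
\]
is therefore an interval of integers, possibly empty. The $n$-th \emph{layer} is
\[
\C_nf(x)\coloneqq\one_E(x)\sum_{k\in S_n(x)}K_k^{N(x)}*f(x),
\]
and we have
\begin{equation}\label{e:layers}
\sum_{|k|\le L}K_k^{N(x)}*f(x)=\sum_{n\ge1}\C_nf(x)\qquad\text{for a.e. }x\in E.
\end{equation}

\begin{proposition}\label{p:layer}
For all $n\ge1$ and $f\in L^2(\R)$,
\begin{align}
\|\C_nf\|_1&\lesssim|E|\,\sup_E\M f,\label{e:L1}\\
\|\C_nf\|_1&\lesssim2^{-n/2}|E|^{1/2}\|f\|_2.\label{e:L2}
\end{align}
\end{proposition}

The proof occupies the next two sections. There $n$ is fixed, and we write
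\[
\delta\coloneqq2^{-n},\qquad
E_n\coloneqq\{x\in E:S_n(x)\ne\varnothing\},\qquad
S_n(x)=\{a(x),\dots,b(x)\}.
\]
For $x\in E_n$, let $I_x$ be the dyadic interval of length $2^{a(x)}$ containing
$x$. If $k\ge a(x)$, then $w_k(x-\cdot)\le4w_k(z-\cdot)$ for every $z\in I_x$.
Hence
\begin{equation}\label{e:max}
w_k*|f|(x)\lesssim\inf_{I_x}\M f,\qquad k\ge a(x).
\end{equation}

\section{Localized estimates for one tree}\label{s:tree}

The upper bound on the mass enters only through the following embedding. It is
important that it holds for every frequency $\xi$.

\begin{lemma}\label{l:emb}
For $\xi\in\R$, let
$G_\xi\coloneqq\{x\in E_n:|N(x)-\xi|\le4\cdot2^{-a(x)}\}$. Then, for every
measurable $h\ge0$,
\[
\int_{G_\xi}\Big(\inf_{I_x}h\Big)\dd x\lesssim\delta\int_\R h.
\]
\end{lemma}

Let $I$ be a dyadic interval and $\xi\in\R$. A \emph{tree with top} $(I,\xi)$ is
an operator
\[
Uf(x)=\one_F(x)\sum_{k=a(x)}^{s(x)}K_k^{N(x)}*f(x),
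\]
where $F\subset E_n\cap I$ and $s\colon F\to\Z$ are measurable and satisfy
\begin{equation}\label{e:treedef}
2^{a(x)}\le2^{s(x)}\le|I|,\qquad |N(x)-\xi|\le4\cdot2^{-s(x)},\qquad x\in F.
\end{equation}

\begin{lemma}\label{l:tree}
If $U$ is a tree with top $(I,\xi)$ and $f\in L^2(\R)$, then
\begin{align}
\|Uf\|_1&\lesssim\delta\,|I|^{1/2}\,\|\chi_If\|_2,\label{e:tree2}\\
\|Uf\|_1&\lesssim\delta\,|I|\,\sup_F\M f.\label{e:tree1}
\end{align}
\end{lemma}

\subsection{Proof of Lemma \ref{l:emb}}
Let $\mathcal J$ consist of the maximal dyadic intervals that meet $G_\xi$ and
contain none of the intervals $I_y$, $y\in G_\xi$. Since $|I_y|\ge2^{-L}$, these
form a disjoint cover of $G_\xi$. If $J\in\mathcal J$ and $x\in J\cap G_\xi$,
then $J\subsetneq I_x$, so that $\inf_{I_x}h\le|J|^{-1}\int_Jh$. It thus suffices
to prove that $|J\cap G_\xi|\lesssim\delta|J|$.

By maximality, the parent $J'$ of $J$ contains some $I_y$ with $y\in G_\xi$. For
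every $x\in J\cap G_\xi$ we have $2^{a(y)}\le|J'|\le2^{a(x)}$, and so
\[
|N(x)-\xi|\le4/|J'|,\qquad |N(x)-N(y)|\le8\cdot2^{-a(y)}.
\]
By the first inequality, the values $N(x)$ lie in at most nine dyadic intervals
$\omega$ of length $1/|J'|$. By the second, each of the corresponding tiles
$J'\times\omega$ occurs in the supremum defining $\mu(y,a(y))$. As
$\mu(y,a(y))\le2\delta$, we obtain $|J\cap G_\xi|\le9\cdot2\delta|J'|$. \qed

\subsection{Proof of Lemma \ref{l:tree}}
By \eqref{e:treedef}, we have $F\subset G_\xi$, and $I_x\subset I$ for $x\in F$.
Lemma \ref{l:emb}, applied to $h\one_I$ and to $\one_I$, gives
\begin{equation}\label{e:embF}
\int_F\Big(\inf_{I_x}h\Big)\dd x\lesssim\delta\int_Ih,\qquad |F|\lesssim\delta|I|.
\end{equation}

Suppose first that $f$ vanishes on $3I$. Summing \eqref{e:kernel} over
$2^k\le|I|$, we get for $x\in F$
\[
|Uf(x)|\lesssim\frac1{|I|}\int|f|\chi_I^{3/2}
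\lesssim\min\big\{|I|^{-1/2}\|\chi_If\|_2,\ \M f(x)\big\}.
\]
Both claims then follow from $|F|\lesssim\delta|I|$. We may therefore assume that
$f$ is supported in $3I$.

\smallskip\noindent\emph{Proof of \eqref{e:tree2}.}
For $x\in F$, \eqref{e:kernel} and \eqref{e:treedef} give
\[
|K_k^{N(x)}(t)-K_k^\xi(t)|\le|N(x)-\xi|\,|tK_k(t)|\lesssim2^{k-s(x)}w_k(t).
\]
We replace $N(x)$ by $\xi$ in $Uf(x)$ and sum these errors over $k\le s(x)$. To
the main term we apply \eqref{e:tele}. By \eqref{e:max}, the result is
\[
|Uf(x)|\lesssim\inf_{I_x}\big(\M f+\M(T^\xi f)\big).
\]
Now \eqref{e:embF}, the Cauchy--Schwarz inequality and the $L^2$ bounds for $\M$
and $T^\xi$ yield $\|Uf\|_1\lesssim\delta|I|^{1/2}\|f\|_2$. This is
\eqref{e:tree2}, because $\chi_I\gtrsim1$ on $3I$.

\smallskip\noindent\emph{Proof of \eqref{e:tree1}.}
Let $\lambda=\sup_F\M f$, which we may assume positive and finite. Then
$\|f\|_1\le3\lambda|I|$. Take the Calder\'on--Zygmund decomposition
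\[
\e^{-i\xi\cdot}f=h+\sum_Qh_Q,\qquad |h|\le6\lambda,\qquad
\sum_Q\|h_Q\|_1\le6\lambda|I|.
\]
Here $Q$ runs over the maximal dyadic intervals with
$\langle f\rangle_{1,Q}>3\lambda$, and $h_Q$ is supported in $Q$ with mean zero.
By \eqref{e:tree2}, $\|U(\e^{i\xi\cdot}h)\|_1\lesssim\delta\lambda|I|$.

Since $\langle f\rangle_{1,3Q}>\lambda$, no point of $F$ lies in $3Q$. For
$x\in F$, \eqref{e:kernel} and \eqref{e:treedef} give
\[
\sum_{k=a(x)}^{s(x)}\Big|\big(K_k^{N(x)-\xi}\big)'(t)\Big|
\lesssim\sum_{k\ge a(x)}\frac{2^k}{(2^k+|t|)^3}
\lesssim\frac1{(2^{a(x)}+|t|)^2}.
\]
The cancellation of $h_Q$ and the bound $|x-c_Q|\ge|Q|$ now imply
\[
|U(\e^{i\xi\cdot}h_Q)(x)|
\lesssim\frac{|Q|\,\|h_Q\|_1}{(2^{a(x)}+|x-c_Q|)^2}
\lesssim\frac{\|h_Q\|_1}{|Q|}\inf_{I_x}\chi_Q.
\]
By \eqref{e:embF}, $\|U(\e^{i\xi\cdot}h_Q)\|_1\lesssim\delta\|h_Q\|_1$. Summing
over $Q$ completes the proof. \qed

\section{Estimates for one layer}\label{s:layer}

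We now split $\C_n$ into trees and prove Proposition \ref{p:layer}.

\subsection{Selection of the trees}
Call a tile $I\times\omega$ \emph{heavy} if $|E(I\times\omega)|>\delta|I|$ and
$|I|\ge2^{-L}$. Order tiles by declaring $I\times\omega\le I'\times\omega'$ when
$I\subset I'$ and $\omega'\subset\omega$. Heavy tiles have $|I|<|E|/\delta$, so
each lies below a maximal heavy tile. Intersecting tiles are comparable. The
maximal heavy tiles $P_j=I_j\times\omega_j$ are therefore disjoint, and so are the
sets $E(P_j)$. Hence
\begin{equation}\label{e:count}
\sum_j|I_j|\le\delta^{-1}|E|.
\end{equation}
In particular there are finitely many $P_j$. Choose $\xi_j\in\omega_j$, and number
the tiles so that
\[
\xi_1\le\xi_2\le\xi_3\le\cdots.
\]

Let $x\in E_n$. Since $\mu(x,b(x))>\delta$, there is a heavy tile
$I\times\omega$ with $x\in I$, $|I|\ge2^{b(x)}$ and
$\dist(N(x),\omega)\le8\cdot2^{-b(x)}$. It lies below some $P_j$, and then
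$\xi_j\in\omega$. Consequently
\[
x\in I_j,\qquad 2^{b(x)}\le|I_j|,\qquad |N(x)-\xi_j|\le9\cdot2^{-b(x)}.
\]
Assign $x$ to the first $j$ with these three properties. Put
$s(x)\coloneqq b(x)-5$, and let $F_j$ be the set of points assigned to $j$ for
which $s(x)\ge a(x)$. The sets $F_j\subset I_j$ are disjoint, and
\begin{equation}\label{e:margin}
2^{s(x)}\le|I_j|/32,\qquad |N(x)-\xi_j|\le\tfrac12\,2^{-s(x)},\qquad x\in F_j.
\end{equation}
Thus $F_j$ and $s$ define a tree $U_j$ with top $(I_j,\xi_j)$. We have
\begin{equation}\label{e:split}
\C_n=\sum_jU_j+\sum_{d=0}^4V_d,\qquad
V_df(x)\coloneqq\one_{D_d}(x)\,K_{b(x)-d}^{N(x)}*f(x),
\end{equation}
where $D_d\coloneqq\{x\in E_n:b(x)-d\ge a(x)\}$.

Estimate \eqref{e:L1} follows at once from \eqref{e:tree1}, \eqref{e:count} and
the pointwise bound $|V_df|\lesssim\one_E\M f$.

All the operators in \eqref{e:split} are bounded on $L^2$, as they involve
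finitely many scales and frequencies. By duality, \eqref{e:L2} follows once we
prove, for every $|g|\le\one_E$, that
\begin{equation}\label{e:dual}
\Big\|\sum_jU_j^*g\Big\|_2^2\lesssim\delta|E|,\qquad
\|V_d^*g\|_2^2\lesssim\delta|E|.
\end{equation}

\subsection{Orthogonality of the trees}\label{ss:orth}
Let $u_j\coloneqq U_j^*g$. The dual form of \eqref{e:tree2} is
\begin{equation}\label{e:uj}
\|u_j/\chi_{I_j}\|_2\lesssim\delta|I_j|^{1/2}.
\end{equation}
For $x\in F_j$ and $k\le s(x)$, \eqref{e:margin} gives
$N(x)+2^{-k}\ge\xi_j+\frac122^{-s(x)}\ge\xi_j+16/|I_j|$. So, by \eqref{e:spec},
\begin{equation}\label{e:ujspec}
\supp\widehat{u_j}\subset\big[\xi_j+16/|I_j|,\ \infty\big).
\end{equation}
Expanding the square and using $|g|\le1$, we find
\begin{equation}\label{e:TT}
\Big\|\sum_ju_j\Big\|_2^2
\le2\operatorname{Re}\sum_j\Big\langle u_j,\sum_{i\le j}u_i\Big\rangle
\le2\sum_j\Big\|\sum_{i\le j}U_iu_j\Big\|_1.
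\end{equation}

Fix $j$. We claim that $\sum_{i\le j}U_i$ acts on $u_j$ like a sum of disjointly
supported trees, all of frequency $\xi_j$. Let $x\in F_i$ with $i\le j$, let
$k\le s(x)$, and suppose that $K_k^{N(x)}*u_j$ is not identically zero. Then
\[
\xi_j+\frac{16}{|I_j|}-4\cdot2^{-k}\ \le\ N(x)\ \le\ \xi_j+\tfrac12\,2^{-k}.
\]
The lower bound comes from \eqref{e:spec} and \eqref{e:ujspec}. The upper bound
comes from \eqref{e:margin} and $\xi_i\le\xi_j$. Together they imply
\begin{equation}\label{e:newtree}
2^k\le|I_j|,\qquad |N(x)-\xi_j|\le4\cdot2^{-k}.
\end{equation}
For $x\in F_1\cup\dots\cup F_j$, let $s_j(x)$ be the largest $k\le s(x)$
satisfying \eqref{e:newtree}. Let $H_j$ be the set of these $x$ for which
$s_j(x)\ge a(x)$. For each dyadic $I$ with $|I|=|I_j|$, the set $H_j\cap I$ and
the function $s_j$ define a tree $W_I$ with top $(I,\xi_j)$. The scales
$s_j(x)<k\le s(x)$ contribute nothing, so
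\[
\sum_{i\le j}U_iu_j=\sum_{|I|=|I_j|}W_Iu_j,
\]
which is the claim.

We apply \eqref{e:tree2} to each $W_I$, and then use \eqref{e:uj}. Since
$\chi_I\chi_{I_j}\le\chi_{I_j}(c_I)$ everywhere,
\[
\Big\|\sum_{i\le j}U_iu_j\Big\|_1
\lesssim\delta|I_j|^{1/2}\sum_{|I|=|I_j|}\|\chi_Iu_j\|_2
\lesssim\delta^2|I_j|\sum_{|I|=|I_j|}\chi_{I_j}(c_I)
\lesssim\delta^2|I_j|.
\]
Together with \eqref{e:TT} and \eqref{e:count}, this proves the first estimate in
\eqref{e:dual}.

\subsection{The five remaining scales}\label{ss:single}
Fix $d$. For $x\in D_d$, write $k(x)=b(x)-d$ and
$\Phi_x=\overline{K_{k(x)}^{N(x)}(x-\cdot)}$. Then
$V_d^*g=\int_{D_d}g(x)\Phi_x\dd x$, and by symmetry
\[
\|V_d^*g\|_2^2\le2\int_{D_d}\int_{\{y\in D_d:\,k(y)\le k(x)\}}
|\langle\Phi_x,\Phi_y\rangle|\dd y\dd x.
\]
Let $k(y)\le k(x)$. By \eqref{e:spec}, the inner product vanishes unless
$|N(y)-N(x)|\le4\cdot2^{-k(y)}$, in which case $y\in G_{N(x)}$. Moreover, as
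$|I_y|\le2^{k(y)}\le2^{k(x)}$,
\[
|\langle\Phi_x,\Phi_y\rangle|\lesssim w_{k(x)}*w_{k(y)}(x-y)
\lesssim w_{k(x)}(x-y)\lesssim\inf_{I_y}w_{k(x)}(x-\cdot).
\]
By Lemma \ref{l:emb} with $\xi=N(x)$, the inner integral is $\lesssim\delta$.
This proves the second estimate in \eqref{e:dual}, and with it
Proposition \ref{p:layer}. \qed

\section{Proof of Theorem \ref{t:weak} on the line}\label{s:weak}

Let $m$ again be any symbol satisfying \eqref{e:HM}. Let $1<p\le2$ and
$f\in L^p\cap L^2$. We claim that, for an absolute constant $C_0$ and every
bounded measurable set $E\subset\{\M_pf\le1\}$,
\begin{equation}\label{e:key}
\int_E\C f\le C_0\,p'\big(|E|+\|f\|_p^p\big).
\end{equation}

By splitting $m$ at the origin and reflecting, we may assume that $m$ vanishes on
$(-\infty,0)$. By monotone convergence, we may restrict $\xi$ to a finite set. By
the $L^2$ convergence in \eqref{e:tele}, we may then replace $T^\xi f$ by
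$\sum_{|k|\le L}K_k^\xi*f$. Let $N(x)$ be a measurable choice of a maximizing
frequency. In view of \eqref{e:layers}, it remains to bound
$\sum_n\|\C_nf\|_1$.

For each $n$, write $f=f'+f''$, where $f'\coloneqq f\one_{\{|f|>2^{n/p}\}}$. Then
\[
\sup_E\M f'\le2^{-n(p-1)/p}\sup_E\M(|f|^p)\le2^{-n/p'},\qquad
\|f''\|_2^2\le2^{n(2-p)/p}\|f\|_p^p.
\]
Apply \eqref{e:L1} to $f'$ and \eqref{e:L2} to $f''$. Since
$-\frac12+\frac{2-p}{2p}=-\frac1{p'}$, we get
\[
\|\C_nf\|_1\lesssim2^{-n/p'}\big(|E|+|E|^{1/2}\|f\|_p^{p/2}\big).
\]
Now \eqref{e:key} follows from $\sum_{n\ge1}2^{-n/p'}\le p'/\log2$.

If $E$ is a bounded subset of $\{\C f>2C_0p',\ \M_pf\le1\}$, then \eqref{e:key}
forces $|E|\le\|f\|_p^p$. The weak $(1,1)$ bound for $\M$ therefore gives
\[
|\{\C f>2C_0p'\}|\le\|f\|_p^p+|\{\M_pf>1\}|\lesssim\|f\|_p^p.
\]
By homogeneity, $\|\C f\|_{L^{p,\infty}}\lesssim p'\|f\|_p$. Finally,
$p'\le2/(p-1)$. \qed

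\section{Proof of Theorem \ref{t:sparse} and of the periodic estimates}
\label{s:sparse}

\subsection{The sparse bound on the line}
The kernel $K=\sum_kK_k$ satisfies $|K'(t)|\lesssim t^{-2}$, by
\eqref{e:kernel}. Let $B$ be an interval, and let $h\in L^2$ have compact support
and vanish on $3B$. For a.e.\ $x\in B$ and all rational $\xi$ we have
$|T^\xi h(x)|=|\int K(x-y)\e^{-i\xi y}h(y)\dd y|$. Hence
\begin{equation}\label{e:osc}
\C h(x)\le\C h(x')+C\,\M h(x')\qquad\text{for a.e. }x,x'\in B.
\end{equation}

Fix $f\in L^2_{\mathrm{loc}}$ and an interval $Q_0$. Below, $Q$ and $B$ denote
intervals obtained from $Q_0$ by repeated bisection. Put
$f_Q\coloneqq f\one_{3Q}$, $\lambda_Q\coloneqq\langle f\rangle_{p,3Q}$ and
\[
\Omega_Q\coloneqq\{x\in Q:\ \C f_Q(x)>Ap'\lambda_Q\ \text{ or }\
\M_pf_Q(x)>A\lambda_Q\}.
\]
By Section \ref{s:weak} and the maximal theorem, there is an absolute constant
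$A$ such that $|\Omega_Q|\le|Q|/8$ for all $Q$. Let $\mathcal B(Q)$ consist of the
maximal $B\subset Q$ with $|B\cap\Omega_Q|>|B|/4$. These intervals cover
$\Omega_Q$ up to a null set, and
\[
\sum_{B\in\mathcal B(Q)}|B|\le|Q|/2,\qquad
|B\cap\Omega_Q|\le|B|/2\quad\text{for }B\in\mathcal B(Q).
\]

For $B\in\mathcal B(Q)$, the set $B\setminus(\Omega_Q\cup\Omega_B)$ thus has
positive measure. Let $h=f_Q-f_B$. At a.e.\ point $x'$ of this set,
\[
\max\{\lambda_B,\M h(x')\}\le\M_pf_Q(x')\le A\lambda_Q,\qquad
\C h(x')\le Ap'(\lambda_Q+\lambda_B)\lesssim p'\lambda_Q.
\]
By \eqref{e:osc}, $\C h\lesssim p'\lambda_Q$ a.e.\ on $B$. It follows that, almost
everywhere,
\[
\one_Q\,\C f_Q\le Cp'\lambda_Q\one_Q+\sum_{B\in\mathcal B(Q)}\one_B\,\C f_B.
\]

Iterate this inequality from $Q_0$, and let $\mathcal S$ be the family of all the
intervals that occur. The total length of a generation at least halves at each
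step, so the iteration terminates at almost every point. We obtain
$\C f_{Q_0}\lesssim p'\sum_{Q\in\mathcal S}\lambda_Q\one_Q$ a.e.\ on $Q_0$. The
sets $Q^\circ\coloneqq Q\setminus\bigcup\mathcal B(Q)$, $Q\in\mathcal S$, are
disjoint and satisfy $|Q^\circ|\ge|Q|/2$. Therefore
\begin{equation}\label{e:local}
\int_{Q_0}\C(f\one_{3Q_0})\,|g|
\lesssim p'\sum_{Q\in\mathcal S}|Q^\circ|\,
\langle f\rangle_{p,3Q}\langle g\rangle_{1,3Q}
\le p'\int_{Q_0}\M_{(p,1)}(f,g).
\end{equation}
Taking $Q_0$ to contain the supports of $f$ and $g$ proves
Theorem \ref{t:sparse} on $\R$.

\subsection{The torus}
Regard $f\in L^2(\T)$ as a periodic function on $\R$, and let $Q_0=[-\pi,\pi)$.
The symbol
\[
m^\flat\coloneqq m\cdot(1-\widehat{\phi_2})=\sum_{k\le1}\widehat{K_k}
\]
satisfies \eqref{e:HM} up to an absolute constant. It vanishes near $0$ and agrees
with $m$ on $\Z\setminus\{0\}$. Hence, for $\xi\in\Z$,
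\[
\sum_{\eta\in\Z}m(\eta-\xi)\widehat f(\eta)\e^{ix\eta}
=m(0)\widehat f(\xi)\e^{ix\xi}+\sum_{k\le1}K_k^\xi*f(x)
\qquad\text{in }L^2(\T).
\]
By \eqref{e:kernel}, $\sum_{k\le1}|K_k(t)|\lesssim|t|^{-3}$ for $|t|\ge1$. So the
part of $f$ outside $3Q_0$ contributes $O(\langle f\rangle_{1,Q_0})$ on $Q_0$, as
does the term with $m(0)$. If $\C^\flat$ denotes the maximal operator on $\R$ with
symbol $m^\flat$, then
\[
\C_\T f\le\C^\flat(f\one_{3Q_0})+C\langle f\rangle_{1,Q_0}
\qquad\text{a.e. on }Q_0.
\]

The bound of Section \ref{s:weak} for $\C^\flat$ now gives Theorem \ref{t:weak}
for $\C_\T$, and hence for $S_*$. Estimate \eqref{e:local} for $\C^\flat$ gives
Theorem \ref{t:sparse} for $\C_\T$. Here we use that the average of a nonnegative
periodic function over an interval longer than $2\pi$ is at most twice its average
over $\T$, so that the versions of $\M_{(p,1)}$ defined by intervals and by arcs
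are comparable. \qed

\end{document}
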